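# Direction of transport in a rapidly driven classical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical particle in a periodic potential can drift under a fast force with zero mean. Itin and Neishtadt [Phys. Rev. E **86**, 016206 (2012)] obtained the cubic term of the drift by formal perturbation theory, away from the separatrix, and left the sign and zeros of its coefficient open. We find the infinite-time drift, with error bounds, for forces up to the order of the driving frequency and energies down to the separatrix. If switching on the force traps no particles, the high-frequency drift is a convergent series in the odd moments of the time integral of the force. We prove that all its coefficients have the same strict sign, for every nonconstant potential and every such energy. Hence there are no exceptional energies, and the direction of transport under a bichromatic force depends only on its relative phase. In a thin layer above the separatrix the current is much larger, and it takes both signs.

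---

Directed motion produced by unbiased forces is of interest for cold atoms, Josephson junctions and superlattices [1,2]. For Hamiltonian systems, Flach, Yevtushenko and Zolotaryuk identified the symmetries that forbid it [2]. They also estimated the current in a cosine potential at large momenta, and traced it to the initial conditions of the slow motion (see also [3]). Slow driving was treated in [4]. Time-shift invariance restricts the functional form of a ratchet current, but does not fix the signs of its coefficients [5].

For fast driving, the most general result we know of is that of Itin and Neishtadt [6]:

$$\bar v\simeq-\epsilon^3\langle f^3\rangle\,\Omega\left[\tfrac12\Omega''+\tfrac13\mathcal E\,\Omega'''\right].\tag{1}$$

Here $\epsilon$ is the inverse frequency, $f$ is the time integral of the force, and $\Omega(\mathcal E)$ is the unperturbed rotation frequency at energy $\mathcal E$. Does Eq. (1) hold for infinite times? Can the bracket vanish, suppressing transport at certain energies, as [6] allows? What replaces Eq. (1) for a strong force, or near the separatrix? We answer these questions below. The combination of averaging with KAM theory that we use is standard [7]. The main new ingredient is a positivity theorem valid to all orders in the amplitude.

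We consider the Hamiltonian

$$H=\frac{P^2}{2}+U(x)-x\,\frac{\kappa}{\epsilon}E(\tau),\qquad \tau=\phi+\frac t\epsilon .\tag{2}$$

The functions $U$ and $E$ are $C^\infty$, $2\pi$-periodic and nonconstant, with zero mean. We allow $\epsilon\le\kappa\le\kappa_0$, and $\kappa=\epsilon$ is the case of [6]. As in that paper, $\{g\}$ denotes the zero-mean primitive in $\tau$ of $g-\langle g\rangle_\tau$. Put $f=\{E\}$, $v_1=\{f\}$ and

$$\mathcal E_s=\max U,\qquad \Delta=\max U-\min U,\qquad h=\mathcal E-\mathcal E_s\in(0,h_0],\qquad L=\ln(1/\epsilon).$$

The bounds $\kappa_0$ and $h_0$ are arbitrary but fixed. The speed on the unperturbed orbit is $u(x)=\sqrt{2(\mathcal E-U(x))}$, and $\Omega=1/\langle 1/u\rangle_x$. We write $u_s(x)$ for the speed on the separatrix and $u_0=\sqrt{2\mathcal E}$.

The ensemble is that of [6]. Particles start on the two orbits $P=\pm u(x)$ with density proportional to $1/u(x)$, and the phase $\phi$ is uniform. The drift velocity $\bar v$ is any limit point, as $t\to\infty$, of the ensemble average of $x(t)/t$. Our estimates hold for all such limit points.

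The substitution $y=x-\epsilon\kappa v_1$, $p=P-\kappa f$ turns Eq. (2) into

$$H=\frac{p^2}{2}+U\bigl(y+\epsilon\kappa v_1(\tau)\bigr).\tag{3}$$

To leading order, switching on the force is therefore a momentum kick $-\kappa f(\phi)$. Let $V(x,P)$ be the unperturbed mean velocity. It equals $\operatorname{sgn}P\;\Omega(P^2/2+U(x))$ above the separatrix and zero elsewhere. A kick $a$ gives the ensemble the velocity

$$F(a)=\frac{\Omega(\mathcal E)}{2}\left\langle\frac{V(x,u+a)+V(x,-u+a)}{u}\right\rangle_x ,\tag{4}$$

which is odd in $a$. No particle reaches the separatrix if

$$|a|<a_*=\min_x(u-u_s)=\sqrt{2(h+\Delta)}-\sqrt{2\Delta}.$$

**Theorem 1.** *Let $\bar v_0=-\langle F(\kappa f)\rangle_\tau$. As $\epsilon\to0$, uniformly in $h$ and $\kappa$:*

*(a) $\bar v=\bar v_0+O(1/L)$.*

*(b) If, for a fixed $\sigma\in(0,1)$,*

$$\kappa\max|f|\le(1-\sigma)a_*,\tag{5}$$

*then $\bar v=\bar v_0+O(\epsilon^2\kappa^3\Omega/h^3)$.*

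All proofs are given in the Supplementary information. The next statement, our main result, determines the direction of the current.

**Theorem 2.** *For every nonconstant $U$ there is a continuous function $k(r)\ge0$, not identically zero, such that*

$$\Omega(\mathcal E)=\sqrt{2\mathcal E}-\int_0^\infty e^{-r\sqrt{2\mathcal E}}\,k(r)\,dr\qquad(\mathcal E>\mathcal E_s).\tag{6}$$

*The Taylor series $F(a)=\sum_{n\ \rm odd}c_na^n$ converges to $F$ for $|a|<a_*$. For every odd $n\ge3$,*

$$c_n\ \ge\ \frac{\Omega}{n!\,u_0}\int_0^\infty r^ne^{-ru_0}k(r)\,dr\ >\ 0,\tag{7}$$

*and the first inequality is an equality for $n=3$.*

Since $\langle f\rangle=0$, under condition (5) we obtain

$$\boxed{\ \bar v_0=-\sum_{n=3,5,7,\dots}c_n\,\kappa^n\langle f^n\rangle,\qquad c_n>0.\ }\tag{8}$$

We draw four consequences, assuming (5) throughout.

(i) Equations (6) and (7) give $c_3=\Omega\left[\frac12\Omega''+\frac13\mathcal E\Omega'''\right]$. At fixed energy and $\kappa=\epsilon$, Eq. (1) therefore holds for infinite times, with error $O(\epsilon^5)$. Its bracket is strictly positive, so the exceptional energies allowed in [6] do not exist in any lattice.

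(ii) Let $\langle f^m\rangle$ be the first nonzero odd moment. At fixed energy,

$$\bar v=-c_m\kappa^m\langle f^m\rangle\left[1+O(\kappa^2)+O(\epsilon^2\kappa^{3-m})\right].$$

Any nonzero odd moment is thus sufficient for transport at small fixed $\kappa$ and high frequency. An example is $f=\cos\tau+\cos4\tau$, for which $\langle f^3\rangle=0$ and $\langle f^5\rangle=5/16$. The limit $\bar v_0$ vanishes on an interval of $\kappa$ if and only if $f$ and $-f$ have the same distribution.

(iii) Suppose that all odd moments are nonnegative and $\langle f^3\rangle>0$. Then $\bar v_0<0$ for every lattice and energy. Its modulus increases with $\kappa$ and is at least $c_3\kappa^3\langle f^3\rangle$. At fixed energy, $\bar v=\bar v_0[1+O(\epsilon^2)]$ uniformly in $\kappa$. If the global maxima of $U$ are nondegenerate, the relative error is $O(\epsilon^2L^6)$ uniformly in both $\kappa$ and $h$.

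(iv) For $f=A\cos\tau+B\cos(2\tau+\theta)$ with $A,B>0$, every odd moment of order $n\ge3$ is a strictly increasing function of $\cos\theta$ and vanishes at $\cos\theta=0$. Applying (iii) to $f$ or, by oddness of the moments and of $F$, to $-f$, we find for small $\epsilon$ and $\cos\theta\neq0$

$$\operatorname{sgn}\bar v=-\operatorname{sgn}\cos\theta .$$

This holds whatever the lattice, the energy and the ratio $A/B$, and for all amplitudes allowed by (5).

We now turn to the layer where condition (5) fails, taking $\kappa=\epsilon$.

**Theorem 3.** *Let the global maxima $x_i$ of $U$ on a period be nondegenerate, and put $1/\lambda=\sum_i|U''(x_i)|^{-1/2}$. Let $\kappa=\epsilon$ and $h=\eta\epsilon$. For all $\eta>0$ outside a countable set, which is empty if $f$ is analytic,*

$$\bar v=-\frac{\pi\lambda^2}{L^2}\bigl[\mathcal C(\eta)+o(1)\bigr],\qquad \mathcal C(\eta)=\int_0^{2\pi}\frac{dx}{u_s}\,\bigl\langle\operatorname{sgn}f\;\Theta(|f|u_s-\eta)\bigr\rangle_\tau ,\tag{9}$$

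*where $\Theta$ is the step function. If any odd moment of $f$ is nonzero, $\mathcal C$ takes each sign on a set of positive measure.*

The profile $\mathcal C$ vanishes for $\eta>\sqrt{2\Delta}\max|f|$, which is exactly where Theorem 1(b) takes over. The sign change follows from $\int_0^\infty\mathcal C\,d\eta=0$, an identity similar in spirit to the sum rule for chaotic Hamiltonian ratchets [8].

For $U=-\cos x$ the separatrix speed is $2\operatorname{sech}t$, and Eq. (9) becomes

$$\bar v=-\frac{2\pi}{L^2}\left[\left\langle\operatorname{sgn}f\;\operatorname{arcosh}\max\!\left(1,\frac{2|f|}{\eta}\right)\right\rangle_\tau+o(1)\right].$$

To conclude, below the trapping threshold the lattice and the energy enter the high-frequency current only through positive weights attached to the odd moments of $f$. For the usual bichromatic force this rules out reversals with energy, amplitude or lattice shape. The threshold cannot be dropped: within $O(\epsilon)$ of the separatrix, the current is of order $1/\ln^2\epsilon$ instead of $\epsilon^3$ and takes both signs. We have not treated moderate frequencies, nor found the leading term when $\kappa=\epsilon$ and $\langle f^3\rangle=0$.

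## Supplementary information

Below, $c$ and $C$ are positive constants independent of $\epsilon$, $\kappa$ and $h$, and $H_0=p^2/2+U$.

**The effective Hamiltonian.** Equation (3) has the form $K+\epsilon^jR$ with $j=1$ and $K=H_0$. The generating function

$$y\bar p-\epsilon^{j+1}\{R\}(y,\bar p,\tau)$$

replaces $K$ by $K+\epsilon^j\langle R\rangle_\tau$ and raises the order of the remainder by one. Every remainder vanishes at $\kappa=0$, and the first one has mean $O(\epsilon\kappa^2)$. On a fixed, sufficiently large range of momenta, $\nu-1$ steps give

$$\mathcal H=K(\bar y,\bar p)+\epsilon^\nu R,\qquad K=H_0+O(\epsilon^2\kappa),\qquad(\bar y,\bar p)=(y,p)+O(\epsilon^2\kappa).$$

In this paragraph $O(\epsilon^2\kappa)$ means $\epsilon^2\kappa$ times a smooth function of all variables and parameters. Since $K$ is strictly convex in $\bar p$, we can write $K=\tilde U(\bar y)+q^2/2$, with $\tilde U=U+O(\epsilon^2\kappa)$ and $q=\bar p+O(\epsilon^2\kappa)$. Put $w(\bar y,q)=\partial\bar p/\partial q=1+O(\epsilon^2\kappa)$ and $K_s=\max\tilde U$. For $K>K_s$ the rotation periods in the two directions are

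$$T_\pm(K)=\int_0^{2\pi}\frac{w(y',\pm Q)}{Q}\,dy',\qquad Q=\sqrt{2(K-\tilde U(y'))}.\tag{10}$$

Differentiation gives $T_\pm'=\int(\pm w_qQ^{-2}-wQ^{-3})\,dy'\le-c$. The twist condition thus holds down to the separatrix.

**Infinite times.** Let $v$ denote any limit point of $x(t)/t$ on one orbit of Eq. (2).

*Lemma. Fix $N>M\ge2$. For $\nu$ large enough and $\epsilon$ small enough:*

1. *If $K=K_0\ge K_s+\epsilon^M$ at some instant, then $|K-K_0|\le\epsilon^N$ at all past and future times. Moreover $v=\pm2\pi/T_\pm(K_0)+O(\epsilon^N)$, with the sign of $q$.*
2. *On every other orbit $|v|\le C_0/(ML)$, where $C_0$ depends only on $U$.*

We use Moser's small twist theorem [9]. It provides $\ell$ and $\delta_0>0$, independent of $\beta\in\mathbb R$ and $\gamma\in(0,1]$, with the following property. Suppose that a map of the annulus $1\le I\le2$,

$$\tau'=\tau+\beta+\gamma(I+\varphi_1),\qquad I'=I+\gamma\varphi_2,\tag{11}$$

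takes every encircling curve to a curve that meets it, and that $\|\varphi_1\|_{C^\ell}+\|\varphi_2\|_{C^\ell}<\delta_0$. Then it has an invariant encircling curve.

*Proof.* For $e\ge K_s+\epsilon^M/2$, solve $\mathcal H=e$ for $\bar p=\mathcal P(\bar y,e,\tau)$ on the branch considered. With $\bar y$ as the independent variable,

$$\frac{d\tau}{d\bar y}=\frac1\epsilon\,\partial_e\mathcal P,\qquad\frac{de}{d\bar y}=-\frac1\epsilon\,\partial_\tau\mathcal P .$$

This system is Hamiltonian and periodic in $\tau$, so its map over one cell has the intersection property.

In this region $|\partial K/\partial\bar p|\ge c\epsilon^{M/2}$, so each differentiation costs a fixed power of $\epsilon$. For $R=0$ the flow is a shear in $\tau$. In coordinates moving with this shear, the vector field is $O(\epsilon^{\nu-\alpha})$ in $C^\ell$, where $\alpha$ depends on $M$ and $\ell$ but not on $\nu$. After increasing $\alpha$, the derivatives of $T_\pm$ up to order $\ell+2$ are $O(\epsilon^{-\alpha})$, and the map is, in $C^\ell$,

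$$\tau'=\tau+T_\pm(e)/\epsilon+O(\epsilon^{\nu-\alpha}),\qquad e'=e+O(\epsilon^{\nu-\alpha}).$$

Let $e_0$ be the value of $\mathcal H$ at the given instant. Put $e=e_0-\epsilon^DI$, with $D=N+\alpha+2$ and $\nu>2D+\alpha$. The map takes the form (11), with

$$\gamma=\epsilon^{D-1}|T_\pm'(e_0)|\in[c\epsilon^{D-1},1],$$

and $\varphi_1,\varphi_2\to0$ in $C^\ell$ on $|I|\le2$. Invariant curves in $1\le I\le2$ and in $-2\le I\le-1$ confine the orbit to $|e-e_0|\le3\epsilon^D$ for all time. Every cell is then crossed in time $T_\pm(K_0)+O(\epsilon^N)$, which proves part 1.

Any other orbit has $K<K_s+\epsilon^M$ at all times. Hence

$$|\dot{\bar y}|\le2\sqrt{2\bigl(K_s+2\epsilon^M-\tilde U(\bar y)\bigr)}.$$

At a maximum $y_s$ of $\tilde U$ we have $K_s-\tilde U(\bar y)\le\max|U''|\,(\bar y-y_s)^2$. Crossing a cell therefore takes a time of at least $ML$ times a constant depending only on $U$. This proves part 2. ∎

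The lemma also bounds all momenta uniformly. By Fatou's lemma, bounds on $v$ may be averaged to give bounds on $\bar v$.

**Proof of Theorem 1(a).** Let $\mathcal E'=H_0(x,P-\kappa f(\phi))$ be the energy after the kick, and let $K_0$ be the initial value of $K$. Uniformly in $y'$,

$$K_0-\tilde U(y')=\mathcal E'-U(y')+O(\epsilon\kappa).\tag{12}$$

Take $M\ge3$ and $d=C\epsilon\kappa$ with $C$ large. The lemma and Eq. (10) give

$$\begin{aligned}
&\Omega(\mathcal E'-d)-d\le v\operatorname{sgn}(P-\kappa f)\le\Omega(\mathcal E'+d)+d &&\text{if }\mathcal E'>\mathcal E_s+d,\\
&|v|\le C/L&&\text{if }|\mathcal E'-\mathcal E_s|\le d,\\
&|v|\le C_0/(ML)&&\text{if }\mathcal E'<\mathcal E_s-d.
\end{aligned}\tag{13}$$

Here we used $\Omega(\mathcal E_s+2d)\le C/L$, which holds because $\mathcal E_s-U$ vanishes at least quadratically at a maximum.

The function $\Omega$ is increasing and concave, being a harmonic mean of such functions, and $\Omega(\mathcal E_s)=0$. It therefore changes by at most $\Omega(\mathcal E_s+d)$ over an interval of length $d$. Thus $v=V(x,P-\kappa f)+O(1/L)$, and averaging proves (a).

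**Proof of Theorem 1(b).** Condition (5) gives $u-\kappa|f|\ge\sigma u+(1-\sigma)u_s$, and hence $\mathcal E'-\mathcal E_s\ge\sigma^2h$. Since $a_*\le h/\sqrt{2\Delta}$, it also gives $\kappa\le Ch$, so $h\ge c\epsilon$.

Let $W(\epsilon,\kappa)$ be the ensemble average of $\mathcal V=\pm2\pi/T_\pm(K_0)$. The lemma with $M=2$, $N=5$ gives $\bar v=W+O(\epsilon^5)$. The function $W$ is defined and smooth down to $\epsilon=0$ and $\kappa=0$. It has three properties.

*First, $W(0,\kappa)=\bar v_0$ and $\partial_\epsilon W(0,\kappa)=0$.* Indeed,

$$\mathcal V=V(x-\epsilon\kappa v_1,P-\kappa f)+O(\epsilon^2).$$

The term linear in $\epsilon$ is $\mp\kappa v_1\Omega'(\mathcal E')U'(x)$. Both $\mathcal E'$ and the weight $1/u$ depend on $x$ only through $U(x)$, so the integral over $x$ vanishes.

*Second, the terms of order $\kappa^0$, $\kappa^1$ and $\kappa^2$ in $W$ vanish.* The first vanishes by the symmetry of the ensemble. Put $v_0=f$ and $v_{i+1}=\{v_i\}$. The construction of $\mathcal H$ acts on functions of $\tau$ only by products, averages and the operator $\{\cdot\}$. The $\kappa^1$ term of $\mathcal V$ is therefore a linear combination of the $v_i(\phi)$, and has zero mean.

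For the same reason, the $\kappa^2$ term of $W$ is a linear combination of the averages $\langle v_iv_j\rangle$, with coefficients independent of the force. Replace $f(\tau)$ by $-f(-\tau)$. This multiplies $\langle v_iv_j\rangle$ by $(-1)^{i+j}$, and so leaves it unchanged, because it vanishes for odd $i+j$. On the other hand, each step of the construction commutes with $(y,p,\tau)\to(y,-p,-\tau)$, so $W$ changes sign. Hence the $\kappa^2$ term is zero.

*Third, $|\partial_\epsilon^2\partial_\kappa^3W|\le C\Omega/h^3$.* Write

$$g=K_0-\tilde U(y')=\mathcal E-U(y')+\kappa G,$$

where $G$ has bounded derivatives in $\epsilon$ and $\kappa$. By Eq. (12) and $\mathcal E'-\mathcal E_s\ge\sigma^2h$, the ratio $g/(\mathcal E-U(y'))$ lies between two positive constants. Since $\kappa\le Ch$, every derivative $\partial_\epsilon^i(h\partial_\kappa)^jg$ with $i+j\ge1$ is $O(h)$, and hence $O(g)$. By Eq. (10), the same derivatives of $T_\pm$ are $O(T_\pm)$. Those of $\mathcal V$ are then $O(\Omega)$.

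Taylor's formula in $\epsilon$ and $\kappa$ now gives $|W-\bar v_0|\le C\epsilon^2\kappa^3\Omega/h^3$. This bound absorbs $O(\epsilon^5)$, since $\kappa\ge\epsilon$ and $\Omega\ge\sqrt{2h}$. ∎

**Proof of Theorem 2.** We first derive Eq. (6). Put $z=2\mathcal E$, $\psi(z)=\Omega(z/2)$ and $Y(x,\vartheta)=2U(x)\cos^2\vartheta$. The elementary integral

$$\bigl\langle(z-2U\cos^2\vartheta)^{-1}\bigr\rangle_\vartheta=[z(z-2U)]^{-1/2}$$

gives

$$\frac1{\psi(z)}=\sqrt z\,\left\langle\frac1{z-Y}\right\rangle_{x,\vartheta}.$$

Regard $Y$ as a multiplication operator on $L^2$ of the torus, and let $\Pi$ project onto functions with zero mean. Since $\langle Y\rangle=0$, the Schur complement formula gives

$$\left\langle\frac1{z-Y}\right\rangle^{-1}=z-\bigl(Y,(z-\Pi Y\Pi)^{-1}Y\bigr)=z-\int\frac{\rho(d\mu)}{z-\mu}.$$

Here $\rho$ is a positive spectral measure on $[2\min U,2\mathcal E_s]$, of mass $\langle Y^2\rangle=\frac32\langle U^2\rangle>0$. Therefore

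$$\psi(s^2)=s-\int\frac{\rho(d\mu)}{s(s^2-\mu)}.$$

This is Eq. (6), with

$$k(r)=\int\frac{\cosh(r\sqrt\mu)-1}{\mu}\,\rho(d\mu).$$

The integrand is nonnegative for $\mu>0$, and also for $\mu<0$, where it equals $(1-\cos r\sqrt{|\mu|})/|\mu|$. At $\mu=0$ it is $r^2/2$. Thus $k\ge0$, and $k>0$ for small $r>0$. Also $k(r)\le Cr^2\cosh(r\sqrt{2\mathcal E_s})$, so Eq. (6) may be differentiated under the integral sign.

Next put $\xi=u(x)/u_0$, so that $\langle\xi^2\rangle_x=1$. For $|a|<a_*$, Eq. (4) reads

$$\frac{F(a)}{\Omega}=\left\langle\frac{\psi(u_0^2+a^2+2au)-\psi(u_0^2+a^2-2au)}{2u}\right\rangle_x=a\left\langle\frac1{2\xi}\int_{-\xi}^{\xi}2\psi'(Z)\,d\zeta\right\rangle_x,\tag{14}$$

where $Z=u_0^2+a^2-2au_0\zeta$. By Eq. (6),

$$2\psi'(Z)=\frac1{\sqrt Z}+\int_0^\infty r\,k(r)\,\frac{e^{-r\sqrt Z}}{\sqrt Z}\,dr .$$

This is a positive mixture of Coulomb and Yukawa kernels. Their expansions in Legendre polynomials $\mathsf P_l$ are [10]

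$$\frac1{\sqrt Z}=\sum_l\frac{a^l}{u_0^{l+1}}\mathsf P_l(\zeta),\qquad\frac{e^{-r\sqrt Z}}{\sqrt Z}=\frac{2r}{\pi}\sum_l(2l+1)\,\mathsf i_l(ra)\,\mathsf k_l(ru_0)\,\mathsf P_l(\zeta).$$

The modified spherical Bessel function $\mathsf k_l$ is positive. The function $\mathsf i_l(s)$ is $s^l$ times a series in $s^2$ with positive coefficients. Hence the coefficient of $a^j$ in $2\psi'(Z)$ is

$$\sum_lb_{jl}\mathsf P_l(\zeta),\qquad b_{jl}\ge0,$$

summed over $l\le j$ of the same parity as $j$. This is an identity between polynomials, so it also holds for $|\zeta|>1$. For odd $n$, Eq. (14) gives

$$c_n=\Omega\sum_{l=0,2,\dots,n-1}b_{n-1,l}\,\langle\Lambda_l(\xi)\rangle_x,\qquad\Lambda_l(\xi)=\frac1\xi\int_0^\xi\mathsf P_l(\zeta)\,d\zeta .\tag{15}$$

We have $\Lambda_0=1$. For even $l\ge2$, Legendre's equation gives

$$\Lambda_l=\tfrac12(\xi^2-1)\,S_l(\xi),\qquad S_l(\xi)=\frac{\mathsf P_l'(\xi)}{\xi\,\mathsf P_l'(1)} .$$

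The function $S_l$ is the Jacobi polynomial $P^{(1,1/2)}_{l/2-1}(2\xi^2-1)$, normalized by $S_l(1)=1$. On $[-1,1]$ this Jacobi polynomial attains its maximum modulus at $1$ ([11], Theorem 7.32.1), and all its zeros lie inside that interval. So $S_l\le1$ for $0<\xi\le1$, and $S_l\ge1$ for $\xi\ge1$. In both cases $\Lambda_l\ge\frac12(\xi^2-1)$, and therefore

$$\langle\Lambda_l\rangle_x\ge\tfrac12\bigl(\langle\xi^2\rangle_x-1\bigr)=0,$$

with equality for $l=2$. Thus $c_n\ge\Omega\,b_{n-1,0}$, with equality for $n=3$.

To find $b_{n-1,0}$, put $\xi\equiv1$ in the last two expressions of Eq. (14). Then $\Lambda_l(1)=0$ for even $l\ge2$, so $b_{n-1,0}$ is the coefficient of $a^n$ in

$$\frac{\psi((u_0+a)^2)-\psi((u_0-a)^2)}{2u_0}=\frac1{u_0}\left[a+\int_0^\infty e^{-ru_0}\sinh(ra)\,k(r)\,dr\right].$$

This proves Eq. (7).

Finally, $F$ is real analytic on $(-a_*,a_*)$ and has nonnegative Taylor coefficients. By Pringsheim's theorem, such a series is singular at the positive end of its interval of convergence. Its radius is therefore at least $a_*$. ∎

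**The uniform bound in (iii).** For nondegenerate maxima, the period $T=2\pi/\Omega$ satisfies, as $h\to0$,

$$T=\lambda^{-1}\ln(1/h)+O(1),\qquad|T'|=\int_0^{2\pi}\frac{dx}{u^3}\asymp\frac1h,\qquad\Omega'\asymp\frac1{h\ln^2h}.\tag{16}$$

Put $m_j=\int_0^\infty r^je^{-ru_0}k\,dr$. Equation (6) gives $m_0\le u_0$ and $m_1=u_0\Omega'-1$. Hölder's inequality $m_1^3\le m_0^2m_3$ then yields, for small $h$,

$$c_3=\frac{\Omega m_3}{6u_0}\ge\frac{c\,\Omega}{h^3\ln^6h}.$$

For $h$ bounded away from zero, $c_3$ is bounded below by continuity. Now divide the error in Theorem 1(b) by $c_3\kappa^3\langle f^3\rangle$ and use $h\ge c\epsilon$.

**The moments in (iv).** Differentiate $\langle f^n\rangle$ in $\theta$, symmetrize under $\tau\to\tau+\pi$, and put $s=2\tau+\theta$. This gives

$$\frac{d\langle f^n\rangle}{d\theta}=-nB\left\langle\sin s\;\Gamma\!\left(A^2\cos^2\tfrac{s-\theta}2,\;B\cos s\right)\right\rangle_s,$$

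where $\Gamma(X^2,X_1)=\frac12[(X_1+X)^{n-1}+(X_1-X)^{n-1}]$. For odd $n\ge3$, $\Gamma$ is strictly increasing in $X^2$. Pair $s$ with $-s$ and use

$$\cos^2\tfrac{s-\theta}2-\cos^2\tfrac{s+\theta}2=\sin s\sin\theta.$$

The derivative is then negative for $0<\theta<\pi$. The moment is even in $\theta$. It vanishes at $\theta=\pi/2$, where $f(\pi-\tau)=-f(\tau)$.

**Proof of Theorem 3.** Let $v_\pm$ be the velocities of the particles starting at $(x,\pm u,\phi)$. Their contribution to $\bar v$ is $(v_++v_-)/2$, with weight $dx/(Tu)$. Their energies after the kick satisfy

$$\mathcal E'_\pm-\mathcal E_s=\epsilon(\eta\mp fu)+O(\epsilon^2).$$

Since $u\ge\sqrt{2\eta\epsilon}\gg\epsilon$, the kick does not change the sign of the momentum. We use Eqs. (13) and (16) with $d=C\epsilon^2$, and split the cell at $u_s=\eta/(2\max|f|)$.

Where $u_s$ is below this value, $\mathcal E_\pm'-\mathcal E_s\asymp\epsilon$. Then

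$$|v_\pm\mp\Omega(\mathcal E)|\le\frac{C(\epsilon u+\epsilon^2)}{\epsilon L^2}+C\epsilon^2\le\frac{Cu}{L^2}.$$

This region contributes $O(L^{-3})$ to $\bar v$.

In the remaining region, $1/u\to1/u_s$ uniformly and $L|v_\pm|\le C$. If $\eta\mp fu_s>0$, then $Lv_\pm\to\pm2\pi\lambda$. If $\eta\mp fu_s<0$, then $\limsup L|v_\pm|\le C_0/M$ for every $M$, so $Lv_\pm\to0$. The set where $|f|u_s=\eta$ has measure zero for all but countably many $\eta$, and for every $\eta$ if $f$ is analytic. Off this set,

$$L(v_++v_-)\to-2\pi\lambda\operatorname{sgn}f\;\Theta(|f|u_s-\eta).$$

Dominated convergence and $T/L\to1/\lambda$ give Eq. (9).

For even $j\ge0$, Fubini's theorem gives

$$\int_0^\infty\eta^j\,\mathcal C(\eta)\,d\eta=\frac{\langle f^{j+1}\rangle}{j+1}\int_0^{2\pi}u_s^j\,dx .$$

For $j=0$ this is zero. If some odd moment of $f$ is nonzero, $\mathcal C$ does not vanish almost everywhere, so it takes both signs on sets of positive measure. ∎
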